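\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{assumption}[lemma]{ASSUMPTION}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\inv}{^{-1}}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title{Wiener's test for unavoidable sets\\ characterizes polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a transient symmetric random walk of finite range on a finitely
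generated group or, more generally, on a transitive graph. We say that $p$ has a
Wiener test if there are sets $S_n$ and weights $w_n$, of any kind, such that a set
$A$ is unavoidable precisely when $\sum_n w_n\kap(A\cap S_n)=\infty$.

We prove that a Wiener test exists if and only if the graph has polynomial growth.
For groups this means virtual nilpotence. In particular, Hansen's sufficient
condition, that the Green function be comparable to a doubling function of a metric,
is necessary on transitive graphs, and the Liouville property is not enough.

The method also produces a symmetric random walk on the integers, with
unbounded jumps, which has no Wiener test.
\end{abstract}

\section{Preliminaries and main results}

Let $X$ be a countably infinite set with a base point $o$, and let $p$ be a symmetric
irreducible stochastic matrix on $X$ with powers $p_t$. We write $(Y_t)$ for the
Markov chain, $P^x$ for its law when started at $x$, and $P:=P^o$.

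\begin{assumption}\label{ass-1}
The group $\Gamma$ of all permutations of $X$ preserving $p$ is transitive, and the
Green function $G:=\sum_{t\ge0}p_t$ is finite.
\end{assumption}

Put $u:=G(o,\cdot)$. Then $0<u\le u(o)$, and $u(Y_t)$ is a supermartingale.
Since $p_t(o,x)\le p_{2\lfloor t/2\rfloor}(o,o)$, dominated convergence shows that
$u$ vanishes at infinity. For $A\subset X$ let
\[
 R_1^A(x):=P^x[Y_t\in A\mbox{ for some }t\ge0],\qquad \vp(A):=R_1^A(o).
\]
The set $A$ is \emph{unavoidable} if $R_1^A=1$ on $X$, and \emph{avoidable} otherwise.
By the Markov property, an unavoidable set is almost surely visited infinitely often.

For finite $A$ let $e_A(x):=1_A(x)P^x[Y_t\notin A\mbox{ for all }t\ge1]$. Under $P^a$,
the last visit to $A$ takes place at $x$ with probability $G(a,x)e_A(x)$. Hence
\begin{equation}\label{last}
 R_1^A=Ge_A .
\end{equation}
The capacity $\kap A:=\sum_xe_A(x)$ is increasing and strongly subadditive. For
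infinite $A$, it is defined as the supremum over finite subsets.

\begin{definition}\label{def}
A \emph{Wiener test} for $p$ consists of sets $S_n\subset X$ and numbers $w_n>0$,
$n\in\nat$, such that a set $A\subset X$ is unavoidable if and only if
\[
 W(A):=\sum\nolimits_{n\in\nat}w_n\kap(A\cap S_n)=\infty .
\]
\end{definition}

The sets $S_n$ may overlap and need not be related to any metric. The natural
candidate is $S_n=\{u>2^{-n}\}$, $w_n=2^{-n}$. Its series diverges together with
\[
 W_0(A):=\int_0^\infty\kap(A\cap\{u>r\})\,dr .
\]

Given $\theta\ge2$, we define levels, balls and shells of the Green function by
\begin{gather*}
 \ell(x,y):=\log_\theta\frac{G(o,o)}{G(x,y)},\qquad \ell(x):=\ell(o,x),\\
 \Omega_m:=\{\ell\le m\},\qquad \Lambda_m:=\{m-1<\ell\le m\},\qquad m=0,1,2,\dots
\end{gather*}
Let $L_m$ be the time of the last visit to the finite set $\Omega_m$, and let
$Z_m:=Y_{L_m}$. Under $P$, the point $Z_m$ has the law $\nu_m:=u\,e_{\Omega_m}$.

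\begin{lemma}\label{easy}
For every $A\subset X$,
\[
 \sum\nolimits_m\nu_m(A\cap\Lambda_m)\le\sum\nolimits_m\vp(A\cap\Lambda_m)
 \le2\theta\,W_0(A).
\]
In particular, $A$ is avoidable if $W_0(A)<\infty$.
\end{lemma}

\begin{proof}
The first inequality holds since $Z_m$ lies on the path. By (\ref{last}),
$\vp(A\cap\Lambda_m)\le u(o)\theta^{1-m}\kap(A\cap\Lambda_m)$. Further,
$\Lambda_m\subset\{u>r\}$ for $u(o)\theta^{-m-1}<r<u(o)\theta^{-m}$, and these disjoint
intervals have length at least $u(o)\theta^{-m}/2$. The last statement follows from
the Borel--Cantelli lemma.
\end{proof}

\begin{remarks}\label{rem}{\rm
1. Wiener tests on $\Z^d$ go back to It\^o and McKean \cite{IM}. Spitzer
\cite{Sp} ($d=3$) and Uchiyama \cite{U} ($d\ge4$) covered all walks with mean zero and
finite variance. See \cite{La} for a class of Markov chains and \cite{Hao} for graphs
with volume doubling and a Poincar\'e inequality.

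2. Run in continuous time, our chain is a Hunt process of the type studied by
Hansen \cite{H}. Suppose that
\begin{itemize}
\item[(G)] $G\approx g\circ\rho$, where $\rho$ is a metric with finite balls and
$g\colon[0,\infty)\to(0,\infty)$ is decreasing with $\sup_{r>0}g(r/2)/g(r)<\infty$.
\end{itemize}
Then, by \cite[Theorem 1.12]{H}, the shells $\{2^n\le\rho(o,\cdot)<2^{n+1}\}$ and the
weights $g(2^n)$ form a Wiener test.

3. For every transient chain, hitting probabilities are comparable to capacities for
the Martin kernel (Benjamini, Pemantle and Peres \cite{BPP}). Definition \ref{def}
asks for more, namely that ordinary capacities and one series suffice.
}\end{remarks}

\begin{assumption}\label{ass-2}
The set $\{y\colon p(o,y)>0\}$ is finite.
\end{assumption}

Under this assumption, the pairs with $p(x,y)>0$ are the edges of a locally finite
transitive graph, with path metric $\dist$. It has \emph{polynomial growth} if its
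balls of radius $r$ contain $O(r^d)$ points for some $d$. We shall prove the
following converse to Hansen's theorem.

\begin{theorem}\label{main}
Under Assumptions \ref{ass-1} and \ref{ass-2}, these four properties are equivalent.
\begin{itemize}
\item[\rm(1)] There is a Wiener test for $p$.
\item[\rm(2)] A set $A\subset X$ is unavoidable if and only if $W_0(A)=\infty$.
\item[\rm(3)] The Green function satisfies {\rm(G)}.
\item[\rm(4)] The graph has polynomial growth.
\end{itemize}
\end{theorem}

Gromov's theorem \cite{Gr} and Lemma \ref{easy} turn this into a statement on groups.

\begin{corollary}
A transient random walk on a group, with a symmetric, finitely supported and generating
step distribution, has a Wiener test if and only if the group is virtually nilpotent.
In all other cases some avoidable set $A$ satisfies $W_0(A)=\infty$.
\end{corollary}

With unbounded jumps, the test can already fail on the line.

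\begin{theorem}\label{line}
There is a symmetric irreducible transient random walk on $\Z$ which has no Wiener test.
\end{theorem}

\begin{remarks}{\rm
1. A Wiener test forces bounded harmonic functions to be constant
(Lemma \ref{liouville}). So the substance of Theorem \ref{main} lies in the graphs of
superpolynomial growth having this Liouville property. They include the lamplighter
groups over $\Z$ and $\Z^2$ and all groups of intermediate growth (see \cite{KV}).

2. The closest earlier results known to us are those of Barlow \cite{Ba}, who derived
polynomial growth from the elliptic Harnack inequality, and of Benjamini and Revelle
\cite{BR}, who found Liouville groups on which the unavoidable sets depend on the walk.
Property (1) concerns a single walk and contains no uniform estimate.

3. Non-symmetric walks and diffusions on manifolds are not treated here.
}\end{remarks}

The idea of the proof is as follows. A Wiener test implies that a set which is rarely
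hit cannot accompany the walk through many levels (Section \ref{sec-uniform}). Under
superpolynomial growth, many levels are crossed in a comparatively short time. At a
suitable level, the walk must therefore have forgotten a long initial part of its path
(Sections \ref{sec-martin} and \ref{sec-scale}), and its image under a harmonic map
must charge a small ball (Section \ref{sec-proof}). These two facts contradict a small
ball estimate proved in the Appendix.

\section{Liouville property and a uniform form of the test}\label{sec-uniform}

In this section and the next, only Assumption \ref{ass-1} is needed.

\begin{lemma}\label{liouville}
If there is a Wiener test, then every bounded harmonic function is constant, and every
avoidable set is almost surely visited only finitely often.
\end{lemma}

\begin{proof}
Let $h$ be bounded and harmonic with $\inf h<\alpha<\sup h$. By optional stopping, both
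$\{h\le\alpha\}$ and $\{h>\alpha\}$ are avoidable. Subadditivity gives $W(X)<\infty$,
which is absurd.

For any $A$, the probability $h(x)$ of infinitely many visits to $A$ is harmonic in $x$,
hence constant. Since $h(Y_t)$ converges to the indicator of this event, the constant
is $0$ or $1$.
\end{proof}

\begin{proposition}\label{uniform}
If there is a Wiener test, then there is an avoidable set $D$ with the following
property. For every $\eta>0$ there is $\delta\in(0,1)$ such that
\[
 W_0(A\setminus D)\le\eta\qquad\mbox{whenever }\vp(A)\le\delta .
\]
\end{proposition}

\begin{proof}
1. Let $w(x):=\sum_nw_n1_{S_n}(x)$ and $D_k:=\{w\le2^{-k}u\}$. We claim that some $D_k$
is avoidable. Suppose not. For each $k$ choose a finite $F\subset D_k\setminus\Omega_k$
with $\vp(F)\ge1/2$. Form $F'$ by keeping each $x\in F$ independently with probability
$e_F(x)$, and let $V$ be the number of visits to $F'$ by an independent walk. By
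(\ref{last}),
\begin{align*}
 EV&=E\sum\nolimits_{x\in F'}u(x)=\vp(F),\\
 EV^2&\le2\sum\nolimits_xu(x)e_F(x)\bigl(G(x,x)+Ge_F(x)\bigr)=2(u(o)+1)\vp(F).
\end{align*}
Hence $E\vp(F')\ge(EV)^2/EV^2\ge2c$, where $c:=(8u(o)+8)\inv$. Since $\vp(F)\le1$, some
realization $A_k$ of $F'$ satisfies $\vp(A_k)\ge c+c\sum_{x\in A_k}u(x)$. So
$\vp(A_k)\ge c$ and
\[
 W(A_k)\le\sum\nolimits_{x\in A_k}w(x)\le2^{-k}/c .
\]
Thus $A:=\bigcup_kA_k$ is avoidable. But $\vp(A\setminus\Omega_k)\ge c$ for all $k$,
contrary to Lemma \ref{liouville}. This proves the claim, and we fix $k$ such that
$D:=D_k$ is avoidable.

2. We show that
\begin{equation}\label{compare}
 W_0(A)\le2^kW(A)\qquad\mbox{for }A\subset X\setminus D .
\end{equation}
By monotone convergence we may assume that $A=\{x_1,\dots,x_N\}$ with
$u(x_1)\ge\dots\ge u(x_N)$. We use the usual greedy measure of a strongly subadditive
set function,
\[
 \mu(x_i):=\kap\{x_1,\dots,x_i\}-\kap\{x_1,\dots,x_{i-1}\} .
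\]
For $x_i\in B\subset A$, this difference does not decrease if both sets are intersected
with $B$. Summing gives $\mu(B)\le\kap B$. Equality holds for initial segments, in
particular for $B=A\cap\{u>r\}$. Therefore
$W(A)\ge\int w\,d\mu\ge2^{-k}\int u\,d\mu=2^{-k}W_0(A)$.

3. If the conclusion failed for some $\eta$, there would be sets $B_j\subset X\setminus D$
with $\vp(B_j)\le2^{-j}$ and $W_0(B_j)>\eta$. The sets $C_n:=\bigcup_{j>n}B_j$ satisfy
$\vp(C_n)\le2^{-n}$. So they decrease to $\emptyset$, and $C_1$ is avoidable. By
(\ref{compare}), $W_0(C_1)<\infty$. Since each set $\{u>r\}$ is finite, dominated
convergence yields $W_0(C_n)\to0$, a contradiction.
\end{proof}

\section{Level sets of the Martin kernel}\label{sec-martin}

Let $K(a,x):=G(a,x)/u(x)$. The Markov property at time $s$ gives
\begin{equation}\label{joint}
 P[Y_s=a,\ L_m\ge s,\ Z_m=x]=p_s(o,a)\,K(a,x)\,\nu_m(x).
\end{equation}

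\begin{lemma}\label{martin}
Let $a\in X$ and $k,\ve>0$.
\begin{itemize}
\item[\rm(a)] $\vp(\{K(a,\cdot)\ge k\})\le1/k$.
\item[\rm(b)] $P^a[K(a,Y_i)\le k\mbox{ and }K(a,Y_{i'})\ge k/\ve
 \mbox{ for some }i\le i']\le\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For finite $B\subset\{K(a,\cdot)\ge k\}$, we have $\vp(B)=Ge_B(o)\le Ge_B(a)/k\le1/k$.

(b) Let $T$ be the first entry time of $C:=\{K(a,\cdot)\le k\}$, and let $B$ be a finite
subset of $\{K(a,\cdot)\ge k/\ve\}$. The total weight of the paths from $a$ to $z$ which
meet $C$ is symmetric in $a$ and $z$ (Hunt's switching identity). Hence, for $z\in B$,
\[
 E^a[G(Y_T,z);T<\infty]=E^z[G(a,Y_T);T<\infty]\le k\,u(z)\le\ve\,G(a,z).
\]
Integrating against $e_B$ gives $E^a[R_1^B(Y_T);T<\infty]\le\ve$. Now let $B$ increase.
\end{proof}

The next estimate bounds the number of levels at which the Martin kernel can remain in
a given range of large values.

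\begin{proposition}\label{count}
Let $\delta\in(0,1)$, and let $\pi$ be a measure on $X$ such that $\pi(A)\le1$ whenever
$\vp(A)\le\delta$. Let $\sigma$ be a probability measure with $G\sigma\le u$. Then, for
every integer $N\ge1$,
\[
 \sum\nolimits_{a,x}\sigma(a)\,\pi(x)\,K(a,x)\,
 1_{\{2/\delta\,\le\, K(a,x)\,<\,2^{N+1}/\delta\}}\le12N/\delta .
\]
\end{proposition}

\begin{proof}
For $1\le j\le N$ let $k_j:=2^j/\delta$ and $C_{a,j}:=\{k_j\le K(a,\cdot)<2k_j\}$. By
Lemma \ref{martin}(a), $\vp(C_{a,j})\le1/k_j\le\delta/2$. The function
$y:=\sum_{a,j}\sigma(a)k_j1_{C_{a,j}}$ satisfies $y\le G\sigma/u\le1$, and the sum to be
estimated is at most $2\int y\,d\pi$.

Select the pairs $(a,j)$ independently, with probabilities $1-e^{-\sigma(a)k_j}$. Let $C$
be the union of the selected sets and $S$ the sum of their values $\vp(C_{a,j})$. Then
$ES\le N$. List the selected sets and close a group whenever its sum exceeds $\delta/2$.
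This gives at most $1+2S/\delta$ groups, each with sum at most $\delta$. Hence
$\pi(C)\le1+2S/\delta$. A point $x$ lies in $C$ with probability
$1-e^{-y(x)}\ge y(x)/2$. Thus $\int y\,d\pi\le2+4N/\delta\le6N/\delta$.
\end{proof}

\section{Choice of a level}\label{sec-scale}

In this section and the next, Assumptions \ref{ass-1} and \ref{ass-2} hold. We use three
known results.
\begin{itemize}
\item[(F1)] If the graph has polynomial growth, then $G\approx(1+\dist)^{2-d}$ for an
integer $d\ge3$. Otherwise $p_t(o,o)=O(t^{-d})$ for every $d$. This combines the theorems
of Gromov and Trofimov with the heat kernel bounds of Varopoulos and of Hebisch and
Saloff-Coste; see \cite[Theorem 5.11 and Section 14]{W}.
\item[(F2)] If all bounded harmonic functions are constant, then the locally compact
group $\Gamma$ is amenable and unimodular. Indeed, the asymptotic entropy vanishes
\cite{KW}, so the spectral radius is $1$, the graph is amenable, and \cite{SW} applies.
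\item[(F3)] If $\Gamma$ is amenable and unimodular, then it acts by affine isometries on
a real Hilbert space $H$, and there is a non-constant harmonic map $\Psi\colon X\to H$
with $\Psi(\g x)=\g\Psi(x)$. This is \cite[Theorem 3.1]{LP}; for groups it is due to Mok
and to Korevaar and Schoen.
\end{itemize}

{\it For the rest of this section, suppose that a Wiener test exists and that the growth
is not polynomial.}

Replacing $p$ by $(I+p)/2$ halves all capacities and preserves hitting probabilities.
So we may assume that $p(o,o)\ge1/2$. Let $p_*$ be the least positive entry of $p$, and
take $\theta:=1/p_*\ge2$. Since $u$ is superharmonic, $\ell$ changes by at most $1$ along
an edge. In particular, $Z_m\in\Lambda_m$. We take $D$ and $\delta$ from
Proposition \ref{uniform} with $\eta=1/(2\theta)$ and put
$\pi:=1_{X\setminus D}\sum_m\nu_m$. By Lemmas \ref{easy} and \ref{liouville},
\begin{equation}\label{U}
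 \pi(A)\le1\quad\mbox{whenever }\vp(A)\le\delta,\qquad\mbox{and}\qquad
 \lim\nolimits_{m\to\infty}\nu_m(D)=0 .
\end{equation}

By Lemma \ref{liouville}, (F2) and (F3) apply. Normalize the Haar measure so that the
stabilizer $\Gamma_o$ has mass $1$. Let $\xi_1,\xi_2,\dots$ be independent with law
$p(o,\g o)\,d\g$. By unimodularity, this law is invariant under inversion. We realize the
walk as
\[
 Y_t=\g_to,\qquad\g_t:=\xi_1\cdots\xi_t .
\]
We have $\log_\theta K(Y_s,Y_t)=\ell(\g_to)-\ell(\g_s\inv\g_to)$ and
$\ell(\g o)=\ell(\g\inv o)$. Replacing $(\xi_1,\dots,\xi_t)$ by
$(\xi_t\inv,\dots,\xi_1\inv)$ therefore shows that, for $s\le t$,
\begin{equation}\label{reversal}
 \log_\theta K(Y_s,Y_t)\quad\mbox{has the same law as}\quad\ell(Y_t)-\ell(Y_{t-s}).
\end{equation}
Moreover, for every $x\in X$,
\begin{equation}\label{left}
 E\,u(\g_sx)=E\,G(\g_s\inv o,x)\le u(x).
\end{equation}

We may assume that $\Psi(o)=0$, that $E\|\Psi(Y_1)\|^2=1$, and that $\Psi(X)$ spans a dense
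subspace of $H$. Then $H$ is separable, the action is continuous, and $\Psi(Y_t)$ and
$\|\Psi(Y_t)\|^2-t$ are martingales. Let $(f(x))_{x\in X}$ be a centered Gaussian field
with covariance $\langle\Psi(x),\Psi(y)\rangle$, independent of the walk. Almost surely,
$f$ is harmonic. For bounded stopping times $S\le T$ of the walk, Doob's inequality gives
\begin{equation}\label{doob}
 E\max_{S\le i\le T}|f(Y_i)-f(Y_S)|^2\le4E\|\Psi(Y_T)-\Psi(Y_S)\|^2=4E(T-S).
\end{equation}

\begin{lemma}\label{tight}
Let $0<\ve<1/2$. For $t\in\nat$, let $\kappa(t)$ be the least integer $n\ge0$ with
$P[\max_{i\le t}\ell(Y_i)>n]\le\ve$. Then $\kappa(t)/\log t\to\infty$. Further, there are
integers $M,j\ge2$ such that $\theta^{-j}\le\ve$ and, for all $t$,
\[
 P[\ell(Y_i)>\kappa(t)-j\mbox{ for all }i\ge Mt]\ge1-2\ve .
\]
\end{lemma}

\begin{proof}
By (F1), $\sum_xu(x)^2=\sum_t(t+1)p_t(o,o)<\infty$, and hence $|\Omega_n|=O(\theta^{2n})$.
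The first claim now follows from (F1) and
\[
 1/4\le P[Y_t\in\Omega_{\kappa(t)}]^2\le|\Omega_{\kappa(t)}|\,p_{2t}(o,o).
\]

Choose $M$ with $(1-\ve)^M\le\ve$, and then $j$ with $M\theta^{1-j}\le\ve$. For
$0\le n<M$, let $\tau_n$ be the first $i\in[nt,(n+1)t]$ with
$\ell(Y_{nt},Y_i)>\kappa(t)-1$, and $\tau_n:=\infty$ if there is none. The events
$\{\tau_n<\infty\}$ are independent, and each has probability greater than $\ve$. So with
probability at least $1-\ve$ one of them occurs. The increments after time $nt$ are
independent of $\g_{nt}$. Hence (\ref{left}) gives
$E[u(Y_{\tau_n});\tau_n<\infty]\le u(o)\theta^{1-\kappa(t)}$. By the maximal inequality for
supermartingales,
\[
 P[\tau_n<\infty,\ \ell(Y_i)\le\kappa(t)-j\mbox{ for some }i\ge\tau_n]\le\theta^{1-j}.
\]
Summing over $n$ finishes the proof.
\end{proof}

For $m,h\in\nat$, let $\osc_{m,h}$ be the oscillation of $f$ on the set of all points
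$Y_i$ with $|\ell(Y_i)-m|\le h$.

\begin{proposition}\label{scale}
Let $h\in\nat$ and $0<\ve<1$. There are $m,s\in\nat$ and $r\ge1$ such that $r^2\le\ve s$ and
\begin{itemize}
\item[\rm(a)] $\nu_n(D)\le\ve$ for all $n\ge m$,
\item[\rm(b)] $P[L_m\ge s,\ K(Y_s,Z_m)<2/\delta]\ge1-\ve$,
\item[\rm(c)] $P[\osc_{m,h}\le r]\ge1-\ve$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma \ref{tight} with $\ve':=\ve/10$ and put $R:=2M$. The numbers
$b_k:=\kappa(R^{k+1})-\kappa(R^k)$ are unbounded. So we may let $k\to\infty$ along a
sequence on which $b:=b_{k+1}\ge b_k$ and $b\to\infty$. All limits below refer to this
sequence. Define
\[
 t:=MR^k,\qquad q:=\lfloor b^{1/4}\rfloor,\qquad s:=\lfloor t/q\rfloor,\qquad
 r^2:=t\,b^{-1/2},
\]
and let $I$ consist of the $b$ integers $m$ with $\kappa(2t)\le m<\kappa(R^{k+2})$. Since
$\ell(Y_i)\le i$, we have $b\le R^{k+2}=2Rt$. Hence $r\to\infty$ and $r^2/s\to0$. By
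(\ref{U}), eventually (a) holds for every $m\in I$. We estimate the averages over $m\in I$
of the probabilities that the events in (b) and (c) fail.

1. The event
\[
 F:=\bigl\{\ell(Y_t)>\kappa(R^k)-j,\ \max\nolimits_{i\le2t}\ell(Y_i)\le\kappa(2t)\bigr\}
\]
has probability at least $1-3\ve'$. Let $\Delta_i:=\ell(Y_{t+is})-\ell(Y_{t+(i-1)s})$,
$1\le i\le q$. On $F$ we have $\sum_i\Delta_i\le b+j$. Since $E\theta^{-\Delta_i}\le1$, the
negative parts satisfy $E\Delta_i^-\le1/\log\theta\le2$. So there is an index $i$ with
\[
 E[\Delta_i^+;F]\le(b+j)/q+2=:\ve'y,
\]
and hence $P[\Delta_i>y]\le4\ve'$. Note that $y=o(b)$. By (\ref{reversal}),
$K(Y_s,Y_{t+is})\le\theta^y$ with probability at least $1-4\ve'$. We apply
Lemma \ref{martin}(b) to the walk after time $s$. With probability at least $1-5\ve'$, this
gives $K(Y_s,Y_n)<\theta^y/\ve'$ for all $n\ge2t$. Moreover, $P[L_m\ge2t]\ge1-\ve'$ for
$m\in I$. Choosing an integer $N=o(b)$ with $2^N\ge\theta^y/\ve'$, we obtain
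\[
 P[L_m\ge s,\ K(Y_s,Z_m)<2^{N+1}/\delta]\ge1-6\ve',\qquad m\in I .
\]
On the other hand, by (\ref{joint}) and Proposition \ref{count} with $\sigma=p_s(o,\cdot)$,
\[
 \sum\nolimits_mP[L_m\ge s,\ Z_m\notin D,\ 2/\delta\le K(Y_s,Z_m)<2^{N+1}/\delta]
 \le12N/\delta=o(b).
\]
Since $\nu_m(D)\to0$, the average for (b) is at most $6\ve'+o(1)$.

2. Let $T_n$ be the first time $i$ with $\ell(Y_i)>n$, and let $t^*:=MR^{k+2}=R^2t$. With
probability at least $1-\theta^{-j}\ge1-\ve'$, all visits to $\{|\ell-m|\le h\}$ occur
between $T_{m-h-1}$ and $T_{m+h+j}$. For all but at most $h+2j$ values $m\in I$,
Lemma \ref{tight} gives $P[T_{m+h+j}\le t^*]\ge1-2\ve'$. For these $m$, by (\ref{doob}),
\[
 P[\osc_{m,h}>r]\le3\ve'+16\,r^{-2}\,E[T_{m+h+j}\wedge t^*-T_{m-h-1}\wedge t^*].
\]
The sum of the last expectations over $m$ is at most $(2h+j+1)t^*$. Since
$t^*/(br^2)\to0$, the average for (c) is at most $3\ve'+o(1)$.

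For large $k$ the two averages add up to less than $\ve$. So some $m\in I$ has all the
required properties.
\end{proof}

\section{Proof of the characterization}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1) and Remark \ref{rem}.2, (4)$\,\Rightarrow\,$(3)$\,\Rightarrow\,$(1). Clearly,
(2)$\,\Rightarrow\,$(1). If (4) holds, then $u\approx(1+\dist(o,\cdot))^{2-d}$. So $W_0(A)$
is finite if and only if $\sum_n2^{n(2-d)}\kap(A\cap\{\dist(o,\cdot)<2^n\})$ is finite. By
subadditivity, the balls may be replaced by dyadic shells, which gives the series of
Remark \ref{rem}.2. Thus (4)$\,\Rightarrow\,$(2).

It remains to prove (1)$\,\Rightarrow\,$(4). Suppose that (1) holds and (4) fails, so that
Section \ref{sec-scale} applies. Let $c:=\delta^2/10$, and let $C$ be the constant which
Proposition \ref{small} provides for $c/2$. We choose $h\in\nat$ and $\ve>0$ with
\[
 h>8/\delta,\quad\theta^{h-1}\ge4/c,\quad\sqrt\ve\le\delta/16,\quad\ve\le c/20,\quad
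 9C\ve<c^2,
\]
and take $m,s,r$ from Proposition \ref{scale}.

1. We first find $v\in H$ such that
\begin{equation}\label{atom}
 P[\|\Psi(Z_m)-v\|\le2r/c]\ge c .
\end{equation}
With probability at least $1-\sqrt\ve$, the field $f$ satisfies
$P[\osc_{m,h}>r\mid f]\le\sqrt\ve$. Fix such an $f$ and choose $\alpha$ with
$\nu_m(f>\alpha)\le\delta/4\le\nu_m(f\ge\alpha)$. Let
\[
 A:=\{x\in X\colon|\ell(x)-m|\le h,\ f(x)\ge\alpha-r\}.
\]
If $f(Z_m)\ge\alpha$ and $\osc_{m,h}\le r$, then $Z_{m+1},\dots,Z_{m+h}\in A$. Hence
\[
 \pi(A)\ge h(\delta/4-\sqrt\ve-\ve)\ge h\delta/8>1,
\]
and (\ref{U}) shows that $\vp(A)>\delta$. If the walk hits $A$ and $\osc_{m,h}\le r$, then
$f(Z_m)\ge\alpha-2r$. Therefore
\[
 \nu_m(\alpha-2r\le f\le\alpha)\ge\delta-\sqrt\ve-\delta/4\ge\delta/2 .
\]

Now let $f$ be random again. Let $Z$ and $\tilde Z$ have the law $\nu_m$, with $Z$,
$\tilde Z$, $f$ independent. Then
$P[|f(Z)-f(\tilde Z)|\le2r]\ge(1-\sqrt\ve)\delta^2/4\ge2c$. Given $Z$ and $\tilde Z$, the
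difference is Gaussian with standard deviation $\|\Psi(Z)-\Psi(\tilde Z)\|$. If this
exceeds $2r/c$, the conditional probability is at most $c$. So
$P[\|\Psi(Z)-\Psi(\tilde Z)\|\le2r/c]\ge c$, and (\ref{atom}) follows by fixing $\tilde Z$.

2. By (\ref{joint}), $P[L_m\ge s,\ K(Y_s,Z_m)<c/4]\le c/4$. Together with (\ref{atom}) and
Proposition \ref{scale}(b), this shows that the event
\[
 B:=\bigl\{L_m\ge s,\ \ c/4\le K(Y_s,Z_m)<2/\delta,\ \ \|\Psi(Z_m)-v\|\le2r/c\bigr\}
\]
has probability at least $3c/4-\ve$.

The process $Y_i':=\g_s\inv Y_{s+i}$ is a copy of the walk, independent of $\g_s$. Let
$Z_m'$ be its last position in $\Omega_m$. On $B$, the point $y:=\g_s\inv Z_m$ lies on the
path of $Y'$, and $\ell(y)=\ell(Z_m)-\log_\theta K(Y_s,Z_m)$. Since
$2/\delta\le4/c\le\theta^{h-1}$, we have on $B$
\[
 |\ell(y)-m|\le h\qquad\mbox{and}\qquad\|\Psi(y)-\g_s\inv v\|\le2r/c .
\]
If $\|\Psi(x)-\Psi(x')\|>r$, then $|f(x)-f(x')|>r$ with probability greater than $1/4$.
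So, by Proposition \ref{scale}(c), outside an event of probability $4\ve$ the
$\Psi$-image of the part of $Y'$ in $\{|\ell-m|\le h\}$ has diameter at most $r$. This part
contains $Z_m'$. Consequently
\[
 P[\|\g_s\inv v-\Psi(Z_m')\|\le3r/c]\ge3c/4-5\ve\ge c/2 .
\]
Here $\g_s\inv$ is independent of $Z_m'$ and has the law of $\g_s$. Thus
$P[\|\g_sv-w\|\le3r/c]\ge c/2$ for some $w\in H$. Proposition \ref{small} now gives
\[
 s\le9Cr^2/c^2\le9C\ve s/c^2<s ,
\]
a contradiction.
\end{proof}

\section{Application to random walks on the integers}

We first use Proposition \ref{count} to show that Wiener's test on $\Z^d$ degenerates as
$d\to\infty$.

\begin{lemma}\label{high}
For every $\delta\in(0,1)$ there is $d\ge8$ with the following property. For every
symmetric irreducible random walk of finite range on $\Z^d$ and every $\eta>0$, there is a
finite set $A$ such that
\[
 \vp(A)\le\delta,\qquad W_0(A)\ge1,\qquad
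 \max\nolimits_Au\le4^d\min\nolimits_Au,\qquad\max\nolimits_Au\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\theta:=2$ and $T:=400/\delta$. Choose $d>200/\delta$ so large that
\begin{equation}\label{d}
 2\bigl(1+1/(32T^2)\bigr)^{1-d/2}+1024\,T^2/(\delta d)\le1/2 .
\end{equation}
We use the Euclidean structure in which the covariance of one step is the identity. Then
$u(x)|x|^{d-2}$ has a finite positive limit at infinity \cite[Theorem 4.3.1]{LL}. Let $R$
be large and $F:=\{TR\le|x|\le4TR\}$. Every non-empty subset of $F$ has the last two
properties. Moreover, $F$ contains at least $2d-8\ge d$ shells $\Lambda_m$, and for these
$\nu_m(\Lambda_m)=1$. Let $I$ be a set of $d$ such indices. Suppose that $W_0(A)<1$ for all
$A\subset F$ with $\vp(A)\le\delta$. By Lemma \ref{easy}, the measure
$\pi:=\frac14\sum_{m\in I}\nu_m$ then satisfies the hypothesis of Proposition \ref{count}.

Let $\sigma$ be the law of the walk at its exit time $\tau$ from $\{|x|<R\}$. Then
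$G\sigma\le u$. For $a$ in the support of $\sigma$, we have $R\le|a|\le R+O(1)$ and
$\sum_xK(a,x)\nu_m(x)=1$, $m\in I$. Uniformly for these $a$ and $x\in F$,
\[
 K(a,x)=(1+o(1))\bigl(|x|/|x-a|\bigr)^{d-2}\qquad\mbox{as }R\to\infty .
\]
Since $(1-1/T)\inv\le2^{2/T}$, we get $K(a,x)<2^{N+1}/\delta$ with $N:=\lceil2d/T\rceil$.
If $\langle a,x\rangle\le R^2/4$, then $|x-a|^2\ge(1+1/(32T^2))|x|^2$. By optional stopping,
\[
 \int\langle a,x\rangle^2\,d\sigma(a)=|x|^2E\tau=\frac{|x|^2}d\int|a|^2\,d\sigma(a)
 \le\frac{32\,T^2R^4}d ,
\]
so $\sigma(\langle\cdot,x\rangle>R^2/4)\le512\,T^2/d$. In view of (\ref{d}),
\[
 \sum\nolimits_a\sigma(a)K(a,x)1_{\{K(a,x)<2/\delta\}}\le1/2,\qquad x\in F .
\]
Proposition \ref{count} now yields $d/8\le12N/\delta\le0.06\,d+12/\delta$. This contradicts
$d>200/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
A symmetric measure $\mu$ of mass at most $1$ on a lattice defines a walk, the missing mass
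being placed at $0$. Its Green function is $\int_0^\infty q_t^\mu\,dt$, where $(q_t^\mu)$ is
the compound Poisson semigroup with jump measure $\mu$.

Let $(\delta_k)_{k\ge1}$ run through the values $1/2,1/3,\dots$, taking each infinitely
often. Let $1+d_k$ be the dimension which Lemma \ref{high} assigns to $\delta_k$. We
construct numbers $\ve_k>0$ and finitely supported measures $\alpha_k$ on $\Z$, starting
with $\ve_1:=1/4$ and with mass $1/4$ at each of $\pm1$.

Given $\ve_k$ and $\alpha_k$, let $\mu_k$ be the measure on $\Z\times\Z^{d_k}$ which is the
sum of $\alpha_k$, placed on $\Z\times\{0\}$, and of the uniform measure of mass $\ve_k$ on
the unit vectors of $\{0\}\times\Z^{d_k}$. Quantities for its walk carry the index $k$. Let
$A_k$ be given by Lemma \ref{high} with $\eta=1/k$, and put $F_k:=A_k\cup\{0\}$,
$E_k:=F_k-F_k$. Choose $\ve_{k+1}\le\ve_k/2$ so small that
\begin{equation}\label{lower}
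 \int_0^\infty e^{-2\ve_{k+1}t}q_t^{\mu_k}(x)\,dt\ge u_k(x)/3,\qquad x\in E_k .
\end{equation}
For a large integer $N$, let $h_k(z,y):=z+\sum_{i=1}^{d_k}N^iy_i$, and let $\alpha_{k+1}$ be
the image of $\mu_k$ under $h_k$. Then
\[
 u_{k+1}(h_kx,0)=\int_0^\infty q_t^{\alpha_{k+1}}(h_kx)\,\omega(\ve_{k+1}t)\,dt ,
\]
where $\omega\le1$ is the return probability of the continuous time simple random walk on
$\Z^{d_{k+1}}$, an integrable function. As $N\to\infty$,
$q_t^{\alpha_{k+1}}(h_kx)\to q_t^{\mu_k}(x)$. So we may fix $N$ such that $h_k$ is injective
on $F_k$ and
\begin{equation}\label{upper}
 u_{k+1}(h_kx,0)\le(1+2^{-k})u_k(x),\qquad
 x\in E_k\cup\bigcup\nolimits_{i<k}\bigl(h_i(E_i)\times\{0\}\bigr).
\end{equation}

The measures $\alpha_k$ increase to a symmetric measure $\alpha$ of mass at most $1$, and
$\alpha-\alpha_{k+1}$ has mass at most $2\ve_{k+1}$. Quantities without index refer to the
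walk of $\alpha$. By Fatou's lemma, $u(z)\le\liminf_nu_n(z,0)$. Hence (\ref{lower}) and
(\ref{upper}) give
\[
 u_k(x)/3\le u(h_kx)\le3u_k(x),\qquad x\in E_k .
\]
In particular, the walk is transient. Identifying $F_k$ with $h_k(F_k)$, we have
$G_k/3\le G\le3G_k$ on $F_k\times F_k$. For $B\subset F_k$, the potential $3Ge_{k,B}$ is at
least $1$ on $B$, so it majorizes $R_1^B$. Evaluating at $0$ gives $\vp(B)\le9\vp_k(B)$, and
integrating against $e_B$ gives $\kap B\le3\kap_kB$. The same holds with the two walks
interchanged. In particular, $W_{0,k}(B)\le9W_0(B)$.

Suppose that there is a Wiener test. Take $D$ and $\delta$ from Proposition \ref{uniform}
with $\eta=1/18$. Let $k\to\infty$ along a sequence on which $\delta_k$ is constant and at
most $\delta/9$. Then $d:=1+d_k$ is constant as well. We have $\vp(A_k)\le\delta$, and hence
$W_{0,k}(A_k\setminus D)\le1/2$. Moreover, by (\ref{last}) and Lemma \ref{liouville},
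\begin{align*}
 W_{0,k}(A_k\cap D)&\le\max\nolimits_{A_k}u_k\cdot\kap_k(A_k\cap D)\le4^d\vp_k(A_k\cap D)\\
 &\le9\cdot4^d\,\vp(D\cap\{u\le3/k\})\longrightarrow0 .
\end{align*}
This contradicts $W_{0,k}(A_k)\ge1$.
\end{proof}

\section{Appendix}

Let $H$, $\Psi$ and $(\g_t)$ be as in Section \ref{sec-scale}, with $p(o,o)\ge1/2$. The
hypotheses on the Wiener test and on growth play no further role. For $v=0$, the process
$\g_tv=\Psi(Y_t)$ is a martingale, and small ball estimates are known \cite{LP,LPS}; the use
of this martingale goes back to Erschler. We need a bound which is uniform in $v$.

\begin{proposition}\label{small}
For every $c\in(0,1)$ there is $C>0$ such that, for all $v,w\in H$, $r\ge1$ and $t\in\nat$,
\[
 P[\|\g_tv-w\|\le r]\ge c\qquad\mbox{implies}\qquad t\le Cr^2 .
\]
\end{proposition}

\begin{proof}
1. The kernel $\exp(-\|z-z'\|^2/r^2)$ is positive definite on $H$. So it equals
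$\langle\chi_z,\chi_{z'}\rangle$ for unit vectors $\chi_z$ spanning a real Hilbert space,
and $U_\g\chi_z:=\chi_{\g z}$ defines an orthogonal representation of $\Gamma$. Let $\Pi$ be
the projection onto the $\Gamma_o$-invariant vectors. The self-adjoint contraction
$Q:=EU_{\xi_1}$ is positive. Indeed, $p(o,o)\ge1/2$ gives $Q=(\Pi+\Pi Q'\Pi)/2$ with
$\|Q'\|\le1$. Define
\begin{gather*}
 F:=Q^t\chi_v,\qquad d(\g):=\|U_\g F-F\|,\\
 \psi(z):=\langle F,\chi_z\rangle=E\exp(-\|\g_tv-z\|^2/r^2).
\end{gather*}
Then $d$ is symmetric and subadditive, $|\psi(\g z)-\psi(z)|\le d(\g)$, and
$\psi(w)\ge c/3$. By the spectral theorem,
\begin{equation}\label{spectral}
 E\,d(\g_i)^2=2\langle F,(1-Q^i)F\rangle
 \le2i\sup_{0\le\lambda\le1}\lambda^{2t}(1-\lambda)\le i/t .
\end{equation}
Since $\Pi F=F$, the value $d(\g)$ depends only on $\g o$. So $d(\xi_1)^2\le1/(p_*t)$ almost
surely.

2. Let $N:=\lceil12/c\rceil$, $\ve:=c/(6N)$ and $a:=(\log(12/c))^{1/2}$. If
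$\psi(z)\ge c/6$, then $P[\|\g_tv-z\|\le ar]\ge c/12$. Hence a subset of $\{\psi\ge c/6\}$
with mutual distances greater than $2ar$ has at most $N$ points. For $0\le i\le N$ put
\[
 H_i:=\{\psi\ge c/3-i\ve\},\qquad r_i:=2^{N+1-i}ar,
\]
and let $N_i$ be the largest size of a subset of $H_i$ with mutual distances greater than
$r_i$. Then $1\le N_0\le\dots\le N_N\le N$, so $N_i=N_{i+1}$ for some $i$. Let
$S\subset H_i$ realize $N_i$. By maximality, every point of $H_{i+1}$ is within $r_{i+1}$
of $S$.

If $d(\g)\le\ve$, then $\g S\subset H_{i+1}$. So each point of $\g S$ is within $r_{i+1}$ of
a point of $S$. Since $r_i=2r_{i+1}$, this assignment is a bijection. Thus the barycenter
$z$ of $S$ satisfies
\begin{equation}\label{bary}
 \beta(\g):=\|\g z-z\|\le r_0\qquad\mbox{whenever }d(\g)\le\ve .
\end{equation}

3. Since $r\ge1$, we may assume that $t\ge1/(p_*\ve^2)$. Then $\beta(\xi_i)\le r_0$ almost
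surely. Let $n:=\lfloor\ve^2t/16\rfloor$. By (\ref{spectral}), $P[d(\g_i)>\ve/2]\le1/4$ for
$i\le n$. Stopping when $d(\g_i)$ first exceeds $\ve$, as in Ottaviani's inequality, we obtain
\[
 \tfrac34\,P[\max\nolimits_{i\le n}d(\g_i)>\ve]\le P[d(\g_n)>\ve/2]\le\tfrac14 .
\]
By (\ref{bary}), $P[\max_{i\le n}\beta(\g_i)>r_0]\le1/3$. The function $\beta$ is
subadditive, and $\beta(\g_i)\le2r_0$ when it first exceeds $r_0$. The strong Markov
property therefore gives $P[\max_{i\le n}\beta(\g_i)>2jr_0]\le3^{-j}$ for all $j\ge0$.
Hence $E\beta(\g_n)^2\le12r_0^2$.

For a lower bound, write $\g z=O_\g z+\Psi(\g o)$ with $O_\g$ orthogonal. Since
$O_\g\inv\Psi(\g o)=-\Psi(\g\inv o)$,
\[
 \beta(\g)^2\ge\|\Psi(\g o)\|^2-2\langle\Psi(\g o)+\Psi(\g\inv o),z\rangle .
\]
Both $\Psi(\g_no)$ and $\Psi(\g_n\inv o)$ have mean zero, so $E\beta(\g_n)^2\ge n$. Thus
$\lfloor\ve^2t/16\rfloor\le12\cdot4^{N+1}a^2r^2$, which proves the proposition.
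\end{proof}

\end{document}
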